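# Optimal rates and a rank criterion for the ergodicity of affine processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang proved that a two-factor affine process with stable noise converges exponentially fast in the Wasserstein distance $W_1$, at an unspecified rate. We determine the exact rate for all values of the parameters. When immigration is present, we prove convergence at this rate in weighted total variation, and we show that the rescaled error has a limit. This rests on two results for affine processes on $\mathbb R_+^m\times\mathbb R^n$. The first gives the optimal total variation exponent of every subcritical affine process with a moment of order $p>1$, and a first-order expansion in the strong Feller case. The second gives, under Grey's condition and positive immigration, algebraic conditions that are necessary and sufficient for total variation ergodicity and for the strong Feller property.

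## 1. Results

We write $P_t(z)$ for the law at time $t$ of a process started at $z$, and $\pi$ for its invariant law. For $q\ge0$ and a signed measure $\nu$, put
$$V_q(z)=(1+|z|)^q,\qquad \|\nu\|_q=\int V_q\,d|\nu| .$$
Thus $\|\cdot\|_0$ is the total variation norm. By Kantorovich duality, $W_1(\nu,\nu')$ is a norm of $\nu-\nu'$, and $W_1(\nu,\nu')\le\|\nu-\nu'\|_1$. Unless stated otherwise, constants $C$ do not depend on $t$ or $z$.

### 1.1 The two-factor model

Bao and Wang [BW] study
$$dY_t=(a-bY_t)\,dt+Y_t^{1/2}d\beta_t,\qquad dX_t=(\kappa-\lambda X_t)\,dt+Y_t^{1/\alpha}dL_t. \tag{1}$$
Here $a\ge0$, $b,\lambda>0$, $\kappa\in\mathbb R$ and $1<\alpha\le2$. The process $\beta$ is a Brownian motion, and $L$ is an independent centred spectrally positive $\alpha$-stable process (a Brownian motion if $\alpha=2$). Their main theorem states that $W_1(P_t(z),\pi)\le C_0(z)e^{-\eta_0t}$ for some $\eta_0>0$.

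**Theorem 1.** *For (1), let $z=(y,x)$, $\eta=\min(b,\lambda)$ and $\bar z=(a/b,\kappa/\lambda)$. Let $\Pi(y,x)=(y\mathbf 1_{\{b=\eta\}},\,x\mathbf 1_{\{\lambda=\eta\}})$.*

*(a) Let $a>0$ and $0\le q<\alpha$. Then*
$$\|P_t(z)-\pi\|_q\le Ce^{-\eta t}V_{q\vee1}(z),\qquad W_1(P_t(z),\pi)\le C(1+|z|)e^{-\eta t}.$$
*There is a linear map $\Lambda$ from $\mathbb R^2$ to signed measures, with $\ker\Lambda=\ker\Pi$, such that*
$$e^{\eta t}(P_t(z)-\pi)\longrightarrow\Lambda(z-\bar z)$$
*exponentially fast in $\|\cdot\|_q$. Hence $e^{\eta t}\|P_t(z)-\pi\|_q$ and $e^{\eta t}W_1(P_t(z),\pi)$ have finite limits, which are positive exactly when $\Pi(z-\bar z)\ne0$. If $\lambda<b$, the second limit is $|x-\kappa/\lambda|$.*

*(b) Let $a=0$. Put $\mathsf s(t)=e^{-\eta t}$ if $b\ne\lambda$, and $\mathsf s(t)=(1+t)e^{-\eta t}$ if $b=\lambda$. Then*
$$W_1(P_t(z),\pi)\le C(1+|z|)\,\mathsf s(t).$$
*If $y>0$, then $\inf_{t\ge0}W_1(P_t(z),\pi)/\mathsf s(t)>0$, and $P_t(z)$ is singular to $\pi$ for every $t$.*

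So the optimal exponent is always $\min(b,\lambda)$. It is attained except when $a=0$ and $b=\lambda$.

### 1.2 General affine processes

Let $D=\mathbb R_+^m\times\mathbb R^n$, $d=m+n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. With the convention $z_0=1$, consider the affine process $Z$ on $D$ with generator
$$\langle c+Bz,\nabla f\rangle+\sum_{k=0}^m z_k\Big[\tfrac12\operatorname{tr}(\Sigma_k\nabla^2f)+\int\big(f(z+\xi)-f(z)-\langle\xi,\nabla f(z)\rangle\big)\mu_k(d\xi)\Big].$$
Put $B_0=c$, and $B_k=Be_k$ for $k\in I$. The parameters are admissible in the sense of [DFS]:

- the $\Sigma_k$ are positive semidefinite, and the $\mu_k$ are measures on $D\setminus\{0\}$;
- the block $B_{IJ}$ vanishes;
- $(\Sigma_k)_{ll}=0$ and $\int\xi_l\,\mu_k(d\xi)\le(B_k)_l$ for $0\le k\le m$ and $l\in I\setminus\{k\}$.

**Standing assumptions.** For some $p\in(1,2]$, the function $\rho(\xi)=|\xi|^2\wedge|\xi|^p$ is integrable against every $\mu_k$. Moreover,
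$$\eta:=-\max\operatorname{Re}\operatorname{spec}B>0.$$

Put $r(t)=\|e^{tB}\|$ and $\bar z=-B^{-1}c$. Define
$$\omega(t)=\lim_{\delta\downarrow0}\ \sup_{h,h'\in D,\ |h|,|h'|\le\delta}\tfrac12\|P_t(h)-P_t(h')\|_0,\qquad \sigma=\sup_{t>0}\frac{-\log\omega(t)}{t}\in[0,\infty].$$

**Theorem 2.** *(a) The following are equivalent:*

- *(i) $\|P_t(z)-\pi\|_0\to0$ for every $z\in D$;*
- *(ii) $\omega(t)<1$ for some $t>0$;*
- *(iii) $\|P_t(z)-\pi\|_p\le Ce^{-\theta t}V_p(z)$ for some $\theta>0$.*

*(b) For every $R>0$ and $\theta<\sigma$ there is $C$ such that, for all $t>0$,*
$$C^{-1}\big(r(t)+e^{-\sigma t}\big)\le\sup_{z\in D,\ |z|\le R}\|P_t(z)-\pi\|_0\le C\big(r(t)+e^{-\theta t}\big).$$
*Thus the optimal locally uniform exponent is $\min(\eta,\sigma)$.*

*(c) Suppose that $P_T$ is strong Feller for some $T$. Then $\sigma=\infty$ and*
$$\|P_t(z)-\pi\|_q\le Cr(t)V_{q\vee1}(z),\qquad 0\le q\le p. \tag{2}$$
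*Let $\theta\in(\eta,p\eta)$ be such that no eigenvalue of $B$ has real part $-\theta$. Let $\Pi$ be the spectral projection of $B$ for the eigenvalues with real part greater than $-\theta$. There is a linear map $\Lambda$ from $\mathbb R^d$ to signed measures of mass zero, with $\ker\Lambda=\ker\Pi$, such that*
$$\|P_t(z)-\pi-\Lambda e^{tB}(z-\bar z)\|_p\le Ce^{-\theta t}V_p(z). \tag{3}$$

If $\Pi(z-\bar z)\ne0$, then (3) shows that the total variation and $W_1$ distances to $\pi$ are both of exact order $|e^{tB}(z-\bar z)|$. This is the distance between the means.

The next theorem reads the hypotheses of Theorem 2 off the parameters. Grey's condition [G] is
$$\int_1^\infty\frac{ds}{\phi_k(s)}<\infty\quad(k\in I),\qquad \phi_k(s)=\tfrac12(\Sigma_k)_{kk}s^2+\int(e^{-s\xi_k}-1+s\xi_k)\,\mu_k(d\xi). \tag{G}$$
The Kalman rank condition is
$$\operatorname{span}\{B^j\xi:\ 0\le j<d,\ \xi\in\operatorname{ran}\Sigma_k\cup\operatorname{supp}\mu_k,\ 0\le k\le m\}=\mathbb R^d. \tag{K}$$
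Call a linear subspace $H\subsetneq\mathbb R^d$ a *trap* if $\operatorname{ran}\Sigma_k\subset H$ and $\mu_k(H^c)<\infty$ for $0\le k\le m$, and $H$ is invariant under the linear map
$$B^Hz=Bz-\sum_{k\in I}z_k\int_{H^c}\xi\,\mu_k(d\xi).$$
Condition (K) fails exactly when there is a trap with $\mu_k(H^c)=0$ for all $k$.

**Theorem 3.** *Assume (G).*

*(a) Suppose $\bar z_k>0$ for all $k\in I$. Then the equivalent conditions of Theorem 2(a) hold if and only if (K) holds.*

*(b) Suppose $c_k^\circ:=c_k-\int\xi_k\,\mu_0(d\xi)>0$ for all $k\in I$. If there is no trap, then $P_t$ is strong Feller for every $t>0$. If there is a trap, then no $P_t$ is strong Feller.*

Theorem 2(a) and Theorem 3 also hold for $p=1$; see the remark at the end of Section 4.

### 1.3 Previous results and what is new

*Wasserstein distance.* Friesen, Jin and Rüdiger [FJR] proved exponential Wasserstein ergodicity for general subcritical affine processes. Like [BW], they do not identify the optimal rate. For $n=0$, Li [L] bounds $W_1$ above and below by the mean semigroup, and obtains total variation bounds under Grey's condition. Small-noise cut-off asymptotics are known for Ornstein–Uhlenbeck processes [BP] and for the CIR process [BE].

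*Total variation.* Exponential ergodicity is known for two-factor models with Brownian noise in $X$ [BDLP, JKR1]. Sufficient conditions in general dimension appear in [ZG, MSV, FJKR]. The theorem of [FJKR] requires a rank condition on the state-independent Gaussian noise, diffusion in each nonnegative coordinate, and a Feller-type condition; it does not cover (1). Chen and Li [CL] give sufficient conditions for $m=n=1$. Chen and Ma [CM] treat $m=1$, $n=0$ without Grey's condition, assuming regularity of the jump measure. For $m=0$, absolute continuity is characterised by Simon [S]; see also [BK].

To my knowledge, the following are new:

- the exact rate and the limit for (1), including the extra factor $t$ in Theorem 1(b);
- the optimal exponent and the expansion (3) for general affine processes;
- the equivalence in Theorem 2(a);
- the necessary and sufficient conditions of Theorem 3 for $m,n\ge1$, where the noise may be degenerate, singular and entirely state-dependent.

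The results do not cover immigration with only a logarithmic moment, which [FJR, FJKR] allow, or the non-affine extension in [BW, §4.3].

The convolution identities used below also underlie [FJR] and [L]. Lemma 6 uses Hyers' argument for approximately additive functions [H]. Lemma 7 uses the classical quasi-compactness device of splitting an operator into a regular part and a small part.

## 2. Preliminaries

We use the following facts from [DFS]. Put $A=B_{JJ}$, which is invertible, and $\mathcal W=\{w\in\mathbb C^d:\operatorname{Re}w_I\le0,\ \operatorname{Re}w_J=0\}$. With a bilinear bracket, let
$$R_k(w)=\langle B_k,w\rangle+\tfrac12\langle\Sigma_kw,w\rangle+\int\big(e^{\langle w,\xi\rangle}-1-\langle w,\xi\rangle\big)\mu_k(d\xi).$$
There is a continuous semiflow $\psi_t$ on $\mathcal W$ such that $\partial_t\psi_{t,k}=R_k(\psi_t)$ for $k\in I$, $\psi_{t,J}(w)=e^{tA^\top}w_J$, and
$$\mathbb E_ze^{\langle w,Z_t\rangle}=\exp\Big(\int_0^tR_0(\psi_s(w))\,ds+\langle z,\psi_t(w)\rangle\Big). \tag{4}$$

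Let $Q_t$ be the semigroup obtained by setting $c,\Sigma_0,\mu_0$ to zero, and let $\pi_t=P_t(0)$. By (4), for $z,h\in D$,
$$Q_t(z+h)=Q_t(z)*Q_t(h),\qquad P_t(z+h)=Q_t(z)*P_t(h). \tag{5}$$
The means of $Q_t(z)$ and $P_t(z)$ are $e^{tB}z$ and $\bar z+e^{tB}(z-\bar z)$. The process is the pathwise unique solution of a stochastic equation driven by Brownian motions and Poisson measures [FJR]. It has a unique invariant law $\pi$, and $P_t(z)\to\pi$ weakly [JKR2].

By the Jordan form, $r(t)\asymp(1+t)^Ne^{-\eta t}$ for some integer $N\ge0$. Hence
$$r(t-s)\le Ce^{\eta s}r(t),\qquad 0\le s\le t. \tag{6}$$
Also $V_q(z+\xi)\le V_q(z)V_q(\xi)$, so $\|\nu*\nu'\|_q\le\|\nu\|_q\|\nu'\|_q$.

**Lemma 4.** *For $0\le q\le p$,*
$$\int\rho(\xi-e^{tB}z)\,Q_t(z,d\xi)\le Cr(t)|z|, \tag{7}$$
$$\|P_t(z)\|_q+\|Q_t(z)\|_q\le C_0V_q(z). \tag{8}$$
*Moreover, $\|\pi\|_p<\infty$, the mean of $\pi$ is $\bar z$, and $\int|\xi|^pQ_t(h,d\xi)\to0$ as $h\to0$.*

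*Proof.* Let $\Phi(x)=(1+|x|^2)^{p/2}-1$, so $\Phi\asymp\rho$. Its Hessian is bounded and its gradient is $(p-1)$-Hölder. Therefore
$$\Phi(x+\xi)-\Phi(x)-\langle\xi,\nabla\Phi(x)\rangle\le C\rho(\xi).$$
Since $r$ is bounded, $\rho(e^{sB}\xi)\le Cr(s)^p\rho(\xi)$ and $r(s)^2\le Cr(s)^p$.

Apply Itô's formula to $\Phi$ and the local martingale $e^{(t-s)B}(Z_s-\mathbb EZ_s)$, $0\le s\le t$. Localisation and Fatou's lemma give
$$\mathbb E\,\Phi(Z_t-\mathbb EZ_t)\le C\int_0^tr(t-s)^p\Big(\epsilon+\sum_{k\in I}\mathbb EZ_{s,k}\Big)ds,$$
where $\epsilon=1$ for $P$ and $\epsilon=0$ for $Q$. For $Q$, the right side is at most
$$C|z|\int_0^tr(t-s)^pr(s)\,ds\le Cr(t)|z|, \tag{9}$$
by (6) and $p>1$. This proves (7) and the assertion about $h\to0$.

For both $P$ and $Q$ the right side is at most $C(1+|z|)$. This gives (8) for $q=p$, and Jensen's inequality gives it for smaller $q$. Fatou's lemma gives $\|\pi\|_p<\infty$, and invariance determines the mean. ∎

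Put $\omega_q(t)=\limsup_{h\to0}\|P_t(h)-\pi_t\|_q$. Note that $\omega_0\le2\omega$.

**Lemma 5.**

- *(a) $\omega(s+t)\le\omega(s)\omega(t)$. If $\omega(t)=0$, then $P_t$ is strong Feller. If $P_t$ is strong Feller, then $\omega(2t)=0$.*
- *(b) Let $q\le p$. There is a function $\varepsilon$ with $\varepsilon(M)\to0$ as $M\to\infty$, such that $\omega_q(t)\le2M\omega(t)+\varepsilon(M)$ for all $t,M>0$.*
- *(c) $\omega(t)$ is at most the mass of the singular part of $\pi_t$.*

*Proof.* (a) Let $\omega^\delta(t)$ be the supremum in the definition of $\omega(t)$. If $|z-z'|\le\delta$, then applying (5) at the coordinatewise minimum of $z$ and $z'$ gives
$$\tfrac12\|P_t(z)-P_t(z')\|_0\le\omega^\delta(t).$$
This proves the second assertion. The third holds because a product of two strong Feller kernels is continuous in total variation [R, Ch. 1, §5].

For the first, take $0\le f\le1$ and put
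$$g=P_tf,\qquad g_1(z)=\inf_{z'\in D}\big(g(z')+|z-z'|/\delta\big).$$
Then $g_1$ is $\delta^{-1}$-Lipschitz and $0\le g-g_1\le\omega^\delta(t)$. Hence
$$|P_sg(h)-P_sg(h')|\le\delta^{-1}\int|\xi|\,\big(Q_s(h)+Q_s(h')\big)(d\xi)+\tfrac12\omega^\delta(t)\|P_s(h)-P_s(h')\|_0.$$
Take the supremum over $f$, let $h,h'\to0$, and then let $\delta\to0$.

(b) For any signed measure, $\|\nu\|_q\le M\|\nu\|_0+\int(V_q-M)^+d|\nu|$. Also
$$(V_q(z+\xi)-M)^+\le(V_q(z)-M)^++V_q(z)(V_q(\xi)-1).$$
By (5) and Lemma 4, these give
$$\omega_q(t)\le2M\omega(t)+2\int(V_q-M)^+d\pi_t.$$
Now $\pi=\pi_t*(\pi Q_t)$. By (8), there is $M_0$ such that $\pi Q_t(|\xi|\le M_0)\ge\frac12$ for all $t$. Therefore
$$\int(V_q-M)^+d\pi_t\le2\int\big((1+M_0)^qV_q-M\big)^+d\pi,$$
and the right side tends to zero as $M\to\infty$.

(c) We have $Q_t(h)\to\delta_0$ weakly as $h\to0$, and translation is continuous in $L^1$. So $\|(Q_t(h)-\delta_0)*\pi_t^{ac}\|_0\to0$, where $\pi_t^{ac}$ is the absolutely continuous part of $\pi_t$. The singular part contributes at most twice its mass to $\|P_t(h)-P_t(h')\|_0$. ∎

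## 3. From smooth to measurable test functions

For a Borel function $f$ on $D$, let $|f|_q=\sup|f|/V_q$. For $g\in C^j(D)$, let $|g|_{q,j}$ be the maximum of $|\cdot|_q$ over $g$ and its partial derivatives of order at most $j$.

**Lemma 6.** *(a) For $0\le q\le p$,*
$$|P_tg(z)-\pi(g)|\le Cr(t)V_{q\vee1}(z)\,|g|_{q,2}.$$
*(b) For each $t$ and $g$ there is an affine function $\ell$ with $|P_tg-\ell|_p\le Cr(t)^p|g|_{p,4}$.*

*Proof.* Since $|g|_{1,2}\le|g|_{q,2}$ for $q\le1$, we may assume $1\le q\le p$. Fix $t$, write $r=r(t)$, and define
$$\Delta_zg(x)=\int\big(g(x+\xi)-g(x)\big)Q_t(z,d\xi).$$
Taylor's formula for $|\xi|\le1$, and the growth bounds for $|\xi|>1$, give
$$|g(x+\xi)-g(x)-\langle\xi,\nabla g(x)\rangle|\le C|g|_{q,2}V_q(x)\,(|\xi|^2\wedge|\xi|^q).$$
Moreover,
$$|\xi|^2\wedge|\xi|^q\le4\rho(\xi-e^{tB}z)+4(r|z|)^q.$$
The mean of $Q_t(z)$ has norm at most $r|z|$, and $\Delta_z$ commutes with derivatives. So (7) yields
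$$|\Delta_zg|_{q,j}\le C\big(r|z|+(r|z|)^q\big)|g|_{q,j+2},\qquad j=0,2. \tag{10}$$

Let $\tilde g=\int g(\cdot+\xi)\,\pi_t(d\xi)$. By (8), $|\tilde g|_{q,j}\le C|g|_{q,j}$. By (5),
$$G(z):=P_tg(z)-P_tg(0)=\Delta_z\tilde g(0).$$
Since $P_tg(z)-\pi(g)=G(z)-\pi(G)$, part (a) follows from (10).

For (b), take $q=p$ and $|g|_{p,4}=1$. By (5), $\Delta_{z+z'}=\Delta_z+\Delta_{z'}+\Delta_z\Delta_{z'}$. Two applications of (10) give
$$|G(z+z')-G(z)-G(z')|\le Cr^2|z||z'|\qquad\text{if }|z|,|z'|\le1/r. \tag{11}$$
In particular, once $2^{-j}|z|\le1/r$,
$$|2^jG(2^{-j}z)-2^{j+1}G(2^{-j-1}z)|\le C2^{-j}r^2|z|^2.$$
So $\ell_0(z)=\lim_j2^jG(2^{-j}z)$ exists. It is additive on $D$ by (11), and $|\ell_0(z)|\le Cr|z|$ by (10). Hence it is the restriction of a linear function.

If $r|z|\le1$, summing the last display gives $|G(z)-\ell_0(z)|\le C(r|z|)^2\le C(r|z|)^p$. If $r|z|>1$, the bound $C(r|z|)^p$ follows directly from (10). Take $\ell=P_tg(0)+\ell_0$. ∎

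For $0\le q\le p$ and $\theta>0$, call $(q,\theta)$ *good* if $C_0\omega_q(T)<e^{-\theta T}$ for some $T>0$. Here $C_0$ is the constant in (8).

**Lemma 7.** *If $(q,\theta)$ is good, then*
$$\|P_t(z)-\pi\|_q\le C\big(r(t)+e^{-\theta t}\big)V_{q\vee1}(z). \tag{12}$$
*Moreover, for each $t$ and each $f$ with $|f|_q\le1$, there is an affine function $\ell$ with*
$$|P_tf-\ell|_p\le C\big(r(t)^p+e^{-\theta t}\big). \tag{13}$$

*Proof.* Choose $\theta'>\theta$ and $\delta>0$ such that $C_0\|P_T(h)-\pi_T\|_q\le e^{-\theta'T}$ for $h\in D$ with $|h|\le\delta$. Let $\varphi$ be a smooth probability density with compact support in the interior of $D\cap\{|h|\le\delta\}$. Define
$$Sf(z)=\int P_Tf(z+h)\varphi(h)\,dh,\qquad E=P_T-S.$$
Derivatives of $Sf$ fall on $\varphi$, so $|Sf|_{q,4}\le C|f|_q$. By (5),
$$P_T(z+h)-P_T(z)=Q_T(z)*(P_T(h)-\pi_T).$$
With (8), this gives $|Ef|_q\le e^{-\theta'T}|f|_q$.

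Let $j_0=\lfloor t/T\rfloor$. Repeated substitution of $P_T=S+E$ gives
$$P_tf=\sum_{j=1}^{j_0}P_{t-jT}\,SE^{j-1}f+P_{t-j_0T}E^{j_0}f.$$
For $|f|_q\le1$, the last term has $|\cdot|_q$-norm at most $Ce^{-\theta t}$. Apply Lemma 6 to each of the other terms. Both claims then follow from
$$\sum_{j=1}^{j_0}r(t-jT)^se^{-\theta'jT}\le C\big(r(t)^s+e^{-\theta t}\big),\qquad s\in\{1,p\}.$$
If $\theta'>s\eta$, this inequality follows from (6). Otherwise $\theta<s\eta$, and it follows from $r(u)^s\le Ce^{-\theta u}$ and $\theta'>\theta$. ∎

## 4. Proof of Theorem 2

**Part (a).** Clearly (iii) implies (i). If (ii) holds, Lemma 5 gives $\omega(t)\to0$ and then $\omega_p(t)\to0$. So some pair $(p,\theta)$ is good, and (12) gives (iii).

Assume (i). The functions $d_j(z)=\|P_j(z)-\pi_j\|_0$ tend to zero pointwise. They are lower semicontinuous, because $P_j(z)$ is weakly continuous in $z$. By Baire's theorem, some set $\{d_j\le\frac14\}$ contains a ball around an interior point $z^*$ of $D$. For small $h\in D$, (5) gives
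$$d_j(h)\le\|P_j(h)-P_j(z^*+h)\|_0+d_j(z^*+h)\le d_j(z^*)+d_j(z^*+h)\le\tfrac12.$$
Thus $\omega(j)\le\frac12$, which is (ii).

**Part (b).** The upper bound is trivial for $\theta\le0$. If $0<\theta<\sigma$, then $\omega(t_0)<e^{-\theta t_0}$ for some $t_0$. Taking $T$ to be a large multiple of $t_0$ shows that $(0,\theta)$ is good, so (12) applies.

The supremum in (b) is at least $\omega(t)\ge e^{-\sigma t}$. To compare it with $r(t)$, take $\zeta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. For $M\ge1$ and a coordinate $k$, let $g(\xi)=\xi_k(1-\zeta(\xi/M))$. Then $|g|_{p,2}\le CM^{1-p}$ and $|\xi_k-g(\xi)|\le CM$. Comparing means and using Lemma 6(a), we get
$$|e^{tB}(z-\bar z)|\le CM\|P_t(z)-\pi\|_0+CM^{1-p}r(t)V_p(z).$$
The maximum of the left side over $z\in\{0,Re_1,\dots,Re_d\}$ is at least $Rr(t)/(2\sqrt d)$. A large fixed $M$ gives the lower bound.

**Part (c).** By Lemma 5, $\omega(2T)=\omega_q(2T)=0$. So $\sigma=\infty$ and every pair $(q,\theta)$ is good. Taking $\theta>\eta$ in (12) gives (2).

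Now let $\theta$ be as in the statement, and put
$$\Lambda_tv=\sum_{k=1}^dv_k\big(P_t(e_k)-\pi_t\big).$$
This measure has mass zero and first moment $e^{tB}v$, and $\|\Lambda_tv\|_p\le C|v|$. The measure
$$\delta_z-\pi-\sum_k(z-\bar z)_k(\delta_{e_k}-\delta_0)$$
annihilates affine functions and has $\|\cdot\|_p$-norm at most $CV_p(z)$. Applying it to $P_tf$ and using (13), we obtain
$$\|P_t(z)-\pi-\Lambda_t(z-\bar z)\|_p\le Ce^{-\theta t}V_p(z). \tag{14}$$
Integrate the measure in (14) against $(\Lambda_sv)(dz)$. In operator norm, this gives
$$\|\Lambda_{t+s}-\Lambda_te^{sB}\|\le Ce^{-\theta t},\qquad s,t\ge0. \tag{15}$$

For some $\epsilon>0$,
$$\|e^{-tB}\Pi\|\le Ce^{(\theta-\epsilon)t},\qquad\|e^{tB}(1-\Pi)\|\le Ce^{-(\theta+\epsilon)t}.$$
By (15) with $s\le1$, the family $\Lambda_te^{-tB}\Pi$ is Cauchy as $t\to\infty$. Call its limit $\Lambda$. Then $\Lambda=\Lambda\Pi$, and $\Lambda v$ has first moment $\Pi v$. So $\ker\Lambda=\ker\Pi$.

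With $j_0=\lfloor t\rfloor$, we have the telescoping identities
$$\Lambda e^{tB}-\Lambda_t\Pi=\sum_{j\ge0}\big(\Lambda_{t+j+1}-\Lambda_{t+j}e^B\big)e^{-(j+1)B}\Pi,$$
$$\Lambda_t(1-\Pi)=\sum_{j=1}^{j_0}\big(\Lambda_{t-j+1}-\Lambda_{t-j}e^B\big)e^{(j-1)B}(1-\Pi)+\Lambda_{t-j_0}e^{j_0B}(1-\Pi).$$
By (15), both have norm at most $Ce^{-\theta t}$. Hence $\|\Lambda_t-\Lambda e^{tB}\|\le Ce^{-\theta t}$, and (14) gives (3). ∎

**Remark (the case $p=1$).** The proof of (a) uses $p>1$ only in (9). For $p=1$, (9) holds with $r(t)$ on the right replaced by $(1+t)^{2N+1}e^{-\eta t}$. This function also satisfies (6), so (7), Lemma 6(a) and (12) hold with the same replacement. Thus (a) remains true. Section 5 makes no further use of $p>1$.

## 5. Proof of Theorem 3

For sufficiency, the idea is that immigrant families which die out leave a displacement in the $\mathbb R^n$ coordinates. These displacements form an Ornstein–Uhlenbeck convolution factor of $\pi_t$. If this factor is degenerate, the Riccati equations produce a trap.

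By the *exponent* of a Lévy process $L$ we mean the function $\Xi$ with $\mathbb Ee^{\mathrm i\langle u,L_s\rangle}=e^{s\Xi(u)}$.

### 5.1 Necessity

Let $H$ be a trap. In the stochastic equation for $Z$, delete the Poisson points whose jump lies in $H^c$, keeping their compensator. The solution $\tilde Z$ is an affine process with jump measures $\mu_k|_H$ and drift matrix $B^H$. Its martingale part lies in $H$. So if it starts at $h$, then
$$\tilde Z_t\in e^{tB^H}h+x_t+H$$
for a deterministic $x_t$ that does not depend on $h$.

The deleted points are independent of $\tilde Z$, and $Z=\tilde Z$ until one of them causes a jump. By Jensen's inequality, $Z=\tilde Z$ on $[0,t]$ with probability at least
$$\exp\Big(-\int_0^t\Big(\mu_0(H^c)+\sum_{k\in I}\mu_k(H^c)\,\mathbb E\tilde Z_{s,k}\Big)ds\Big).$$
For $|h|\le1$, this is at least some $\delta_t>0$. We can take $\delta_t=1$ if all $\mu_k(H^c)$ vanish.

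Take $h=sv$ with $v\in D\setminus H$ and $s>0$ small. The cosets above are distinct for distinct $s$, so all but countably many are $\pi_t$-null. Hence $\omega(t)\ge\delta_t$ for every $t$. By Lemma 5(a), no $P_t$ is strong Feller. If (K) fails, then $\omega\equiv1$. This proves necessity in both parts.

### 5.2 A lemma on Ornstein–Uhlenbeck laws

The first assertion below is essentially Simon's theorem [S]. We prove both assertions by the familiar device of varying the jump times.

**Lemma 8.** *Let $L$ be a Lévy process in $\mathbb R^n$ with exponent $\Xi$, and let $\Upsilon=\int_0^\tau e^{sA}dL_s$. If the law of $\Upsilon$ is not absolutely continuous, then $\operatorname{Re}\Xi$ is bounded on a nonzero $A^\top$-invariant subspace. If the law is singular, then $\operatorname{Re}\Xi$ vanishes on such a subspace.*

*Proof.* Let $\Sigma$ and $\Gamma$ be the Gaussian covariance and the Lévy measure of $L$. For $F\subset\mathbb R^n$, let $[F]$ be the smallest $A$-invariant subspace containing $F$ and $\operatorname{ran}\Sigma$. The Gaussian part of $\Upsilon$ is nondegenerate on $H_0=[\emptyset]$. Let $l$ be the codimension of $H_0$.

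Condition on the list of jump sizes of $L$ in $[0,\tau]$. The jump times are then independent and uniform. Let $\Omega_0$ be the event that this list contains disjoint finite sublists $F_1,\dots,F_l$ with $[F_j]=\mathbb R^n$ for each $j$.

Work on $\Omega_0$. Since $A$ is invertible, for each $j$ the vectors $Ae^{sA}\xi$, with $0<s<\tau$ and $\xi\in F_j$, span $\mathbb R^n/H_0$. We can therefore choose $\xi_j\in F_j$ successively so that the analytic map
$$(s_1,\dots,s_l)\longmapsto\sum_je^{s_jA}\xi_j\pmod{H_0}$$
has nonzero Jacobian at one point, and hence almost everywhere. This map sends the uniform law to an absolutely continuous law on $\mathbb R^n/H_0$. Adding the Gaussian part gives an absolutely continuous law on $\mathbb R^n$. The rest of $\Upsilon$ is conditionally independent of these terms. So the singular part of the law of $\Upsilon$ has mass at most $1-\mathbb P(\Omega_0)$.

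Suppose $[\operatorname{supp}\Gamma]=\mathbb R^n$. Then $\mathbb P(\Omega_0)>0$, because $[F]=\mathbb R^n$ is an open condition on finite tuples. In the opposite case, $\operatorname{Re}\Xi=0$ on $[\operatorname{supp}\Gamma]^\perp$. This proves the second assertion.

As $\epsilon\downarrow0$, the subspaces $[\{\text{jumps of size}\le\epsilon\}]$ decrease, and they eventually equal a subspace $H_*$. By Kolmogorov's zero–one law, $H_*$ is deterministic. If $H_*=\mathbb R^n$, we can choose the $F_j$ from smaller and smaller jumps, so $\mathbb P(\Omega_0)=1$. Otherwise $H_*$ is proper and only finitely many jumps lie outside it. Then $\Gamma(H_*^c)<\infty$, and $\operatorname{Re}\Xi$ is bounded on $H_*^\perp$. ∎

### 5.3 Extinction and the convolution factor

We first show, by a standard comparison (cf. [G, L]), that
$$Q_t(z,\{\xi_I=0\})=e^{-\langle\bar v(t),z\rangle}\quad\text{for a finite vector }\bar v(t),\qquad t>0. \tag{16}$$
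Let $v(t)=-\psi_t(-M\sum_{k\in I}e_k)$. Then $v\ge0$ and $v_J=0$. The function $e^{-s}-1+s$ increases on $\mathbb R_+$, so $\dot v_k\le C\max_lv_l-\phi_k(v_k)$.

Put $\hat v=\max_kv_k$ and $\phi=\min_k\phi_k$. By (G) and the convexity of each $\phi_k$, we have $\phi(s)/s\to\infty$ and $\int_1^\infty ds/\phi(s)<\infty$. So there is $s_0$, independent of $M$, such that $\hat v'\le-\phi(\hat v)/2$ almost everywhere on $\{\hat v\ge s_0\}$. Hence
$$\hat v(t)\le s_0\qquad\text{or}\qquad\int_{\hat v(t)}^\infty\frac{ds}{\phi(s)}\ge\frac t2.$$
This bounds $v(t)$ uniformly in $M$. Letting $M\to\infty$ proves (16).

By (16) and the Markov property,
$$Q_{t+1}(z,\{\xi_I\ne0\})\le\langle\bar v(1),e^{tB}z\rangle\to0.$$
So under $Q$ the $I$-coordinates vanish after a finite time. From then on $e^{-tA}Z_{t,J}$ is constant, so it converges almost surely. Convergence of these infinitely divisible laws shows that
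$$\chi(u)=\lim_{t\to\infty}\psi_t\big(0,\mathrm ie^{-tA^\top}u\big)\in\mathcal W$$
exists for $u\in\mathbb R^n$. Each $\chi_k$ with $k\in I$ is a Lévy exponent, and $\chi_J(u)=\mathrm iu$. Write $u_t=e^{tA^\top}u$. The semiflow property gives
$$\psi_t(\chi(u))=\chi(u_t). \tag{17}$$
Put $\chi_0=R_0\circ\chi$.

Let $(\nu_s)$ be the convolution semigroup on $D$ with $\int e^{\langle w,\xi\rangle}\nu_s(d\xi)=e^{sR_0(w)}$. Fix $\tau>0$. Then $(\nu_sQ_\tau)_{s\ge0}$ is a convolution semigroup on $D$ with transforms $e^{sR_0(\psi_\tau(w))}$. By (16),
$$\nu_1Q_\tau(\xi_I=0)=e^{-\epsilon_\tau}>0,$$
and $\epsilon_\tau\to0$ as $\tau\to\infty$.

The $I$-component of the associated Lévy process is therefore a driftless compound Poisson process of rate $\epsilon_\tau$. Separating the jumps with $\xi_I\ne0$ gives, for $w=(w_I,\mathrm iu)\in\mathcal W$,
$$R_0(\psi_\tau(w))=\Xi_\tau(u)+\int\big(e^{\langle w,\xi\rangle}-1\big)N_\tau(d\xi). \tag{18}$$
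Here $N_\tau$ is a measure on $D$ of mass $\epsilon_\tau$, and $\Xi_\tau$ is the exponent of a Lévy process $L^\tau$ in $\mathbb R^n$. Taking $w=\chi(u)$ and using (17), we get
$$|\chi_0(u_\tau)-\Xi_\tau(u)|\le2\epsilon_\tau. \tag{19}$$

Next replace $w$ by $\psi_s(w)$ in (18) and integrate over $0\le s\le\tau$. By (4), $\pi_{2\tau}$ is the convolution of three laws: $\pi_\tau$, the compound Poisson law with intensity $\int_0^\tau N_\tau Q_s\,ds$, and the law of $(0,\Upsilon_\tau)$, where
$$\Upsilon_\tau=\int_0^\tau e^{sA}dL^\tau_s.$$

By (16) and Lemma 4, $Q_{2\tau}(h,\{\xi_I=0,\ |\xi_J|\le\delta\})\to1$ as $h\to0$, for every $\delta>0$. The argument of Lemma 5(c), now with translations in $L^1(\mathbb R^n)$, gives
$$\omega(2\tau)\le\text{the mass of the singular part of the law of }\Upsilon_\tau. \tag{20}$$
When $n=0$ the right side is zero, and sufficiency follows. Assume from now on that $n\ge1$.

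### 5.4 Degenerate exponents produce a trap

**Lemma 9.** *Let $U\ne\{0\}$ be an $A^\top$-invariant subspace of $\mathbb R^n$. If $\operatorname{Re}\chi_k$ is bounded on $U$ for $0\le k\le m$, then there is a trap. If all these real parts vanish on $U$, then (K) fails.*

*Proof.* A Lévy exponent with bounded real part belongs to a compound Poisson process with drift. So on $U$,
$$\chi(u)=\mathrm iKu+\gamma(u).$$
Here $K:U\to\mathbb R^d$ is linear with $(Ku)_J=u$, and $\gamma$ is bounded with $\gamma_J=0$ and $\operatorname{Re}\gamma\le0$. In the second case, $\gamma=0$. Let $H=(KU)^\perp$, a proper subspace. We show that $H$ is a trap.

By (17) and the Riccati equations,
$$\chi_k(u_t)-\chi_k(u)=\int_0^tR_k(\chi(u_s))\,ds,\qquad k\in I. \tag{21}$$

*The noise.* For $x\in\mathbb R^d$ and $0\le k\le m$, put
$$\mathcal E_k(x)=\langle\Sigma_kx,x\rangle+\int_{|\xi|\le1}(1-\cos\langle x,\xi\rangle)\,\mu_k(d\xi).$$
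Write $\chi(u)=g+\mathrm ix'$ with $g,x'$ real. Both $g$ and $x'-Ku$ are bounded on $U$, and
$$R_k(g)-\operatorname{Re}R_k(\chi(u))=\tfrac12\langle\Sigma_kx',x'\rangle+\int e^{\langle g,\xi\rangle}(1-\cos\langle x',\xi\rangle)\,\mu_k(d\xi)\ge C^{-1}\mathcal E_k(x').$$
Since $\mathcal E_k(x+y)\le2\mathcal E_k(x)+2\mathcal E_k(y)$, it follows that
$$\mathcal E_k(Ku)\le C'-C\operatorname{Re}R_k(\chi(u)).$$
Using (21) for $k\in I$, and the hypothesis for $k=0$, we obtain
$$\sup_{u\in U}\int_0^1\mathcal E_k(Ku_s)\,ds<\infty.$$

Replace $u$ by $Mu$, average over a standard Gaussian vector $u\in U$, and let $M\to\infty$. The quadratic term forces $\Sigma_kKU=\{0\}$, that is, $\operatorname{ran}\Sigma_k\subset H$. The average of $1-\cos(M\langle Ku_s,\xi\rangle)$ increases to $\mathbf 1_{H^c}(\xi)$. Hence $\mu_k(H^c)<\infty$.

*The drift.* Split the integral in $R_k$ into $H$ and $H^c$. By what we have just proved,
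$$R_k(\chi(u))=\mathrm i\langle B^He_k,Ku\rangle+O(1),\qquad k\in I,$$
uniformly on $U$. For fixed $t$, (21) now shows that
$$(Ku_t-Ku)_k-\int_0^t\langle B^He_k,Ku_s\rangle\,ds$$
is bounded in $u\in U$. It is linear in $u$, so it vanishes. Differentiating at $t=0$ gives the $I$-coordinates of
$$KA^\top u=(B^H)^\top Ku.$$
The $J$-coordinates of both sides equal $A^\top u$, since $B_{IJ}=0$. So $KU$ is $(B^H)^\top$-invariant, and $H$ is a trap.

In the second case, $\operatorname{Re}R_k(\mathrm iKu)=0$ on $U$ for all $k$. This follows by differentiating (21) when $k\in I$, and it is the hypothesis when $k=0$. Thus $\int(1-\cos\langle x,\xi\rangle)\,\mu_k(d\xi)=0$ for every $x\in H^\perp$. Hence $\mu_k(H^c)=0$ for all $k$, and (K) fails. ∎

### 5.5 Sufficiency

**Part (b).** Suppose $\omega(2\tau)>0$ for some $\tau$. By (20) and Lemma 8, $\operatorname{Re}\Xi_\tau$ is bounded on a nonzero $A^\top$-invariant subspace $U$. By (19), so is $\operatorname{Re}\chi_0$.

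The law $\nu_1$ is supported on $\{\xi_k\ge c_k^\circ\text{ for all }k\in I\}$. Therefore
$$\operatorname{Re}\chi_0\le\sum_{k\in I}c_k^\circ\operatorname{Re}\chi_k.$$
Every term on the right is nonpositive and $c_k^\circ>0$. So every $\operatorname{Re}\chi_k$ is bounded on $U$, and Lemma 9 gives a trap.

Thus, if there is no trap, $\omega(t)=0$ for all $t>0$, and Lemma 5(a) applies.

**Part (a).** Suppose $\omega\equiv1$. By (20), every $\Upsilon_\tau$ has a singular law. By Lemma 8 and (19), there are nonzero $A^\top$-invariant subspaces $U_\tau$ on which $|\operatorname{Re}\chi_0|\le2\epsilon_\tau$. Along a sequence $\tau\to\infty$, they have constant dimension and converge to an $A^\top$-invariant subspace $U\ne\{0\}$. By continuity, $\operatorname{Re}\chi_0=0$ on $U$.

For $u\in U$ and $t\ge0$, (17) gives
$$1=|e^{\chi_0(u_t)}|\le\int\exp\Big(\sum_{k\in I}\xi_k\operatorname{Re}\chi_k(u)\Big)(\nu_1Q_t)(d\xi).$$
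The mean of $\nu_1Q_t$ is $e^{tB}c$, and $\int_0^\infty e^{tB}c\,dt=\bar z$. So for each $k\in I$ there is a $t$ with $\nu_1Q_t(\xi_k>0)>0$. Since all the $\operatorname{Re}\chi_k$ are nonpositive, they must vanish on $U$. By Lemma 9, (K) fails.

Thus (K) implies condition (ii) of Theorem 2(a). ∎

## 6. Proof of Theorem 1

**Part (a).** Here $m=n=1$, $B=\operatorname{diag}(-b,-\lambda)$, $r(t)=e^{-\eta t}$, $c_1^\circ=a>0$ and $\phi_1(s)=s^2/2$. The standing assumptions hold for every $p\in(q\vee1,\alpha)$.

A trap would contain $e_1$, because of $\beta$. It would also contain $e_2$, because $L$ is Gaussian or has infinite Lévy measure. So there is no trap, and Theorems 3(b) and 2(c) apply.

Take $\theta>\eta$ close to $\eta$. Then the projection in Theorem 2(c) is the $\Pi$ of Theorem 1, and $\Lambda e^{tB}=e^{-\eta t}\Lambda$. Now (2) and (3) give every assertion except the value of the last limit.

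If $\lambda<b$, then $\Lambda(z-\bar z)=(x-\kappa/\lambda)\Lambda e_2$, where $\Lambda e_2=\lim e^{\lambda t}(P_t(e_2)-\pi_t)$. The law $P_t(e_2)$ is the translate of $\pi_t$ by $e^{-\lambda t}e_2$. So $W_1(P_t(e_2),\pi_t)=e^{-\lambda t}$, and $\Lambda e_2$ has Kantorovich norm $1$.

**Part (b).** Now $\pi=\delta_{\bar z}$. Given $Y$, the variable $X_t-\kappa/\lambda$ has the law of
$$e^{-\lambda t}(x-\kappa/\lambda)+\mathcal J_t^{1/\alpha}L_1,\qquad \mathcal J_t=\int_0^te^{-\alpha\lambda(t-s)}Y_s\,ds.$$
For $y,t>0$ this law has no atoms, which gives the singularity. Since $L_1$ is centred and integrable,
$$W_1(P_t(z),\pi)\asymp ye^{-bt}+|x-\kappa/\lambda|e^{-\lambda t}+\mathbb E\mathcal J_t^{1/\alpha}. \tag{22}$$

Solving the Riccati equation gives
$$\mathbb Ee^{-vY_j}=\exp\Big(-\frac{yve^{-bj}}{1+vm_j}\Big),\qquad m_j=\frac{1-e^{-bj}}{2b}.$$
So for $j\ge1$, $Y_j$ is compound Poisson with rate $ye^{-bj}/m_j$ and exponential jumps of mean $m_j\in[m_1,1/(2b)]$.

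For the upper bound, put $A_j=(\int_j^{j+1}Y_s\,ds)^{1/\alpha}$. Zero is absorbing for $Y$, so
$$\mathbb EA_j\le\mathbb P(Y_j>0)+\mathbb E\int_j^{j+1}Y_s\,ds\le C(1+y)e^{-bj}.$$
By subadditivity of $s\mapsto s^{1/\alpha}$,
$$\mathbb E\mathcal J_t^{1/\alpha}\le\sum_{0\le j<t}e^{-\lambda(t-j-1)}\mathbb EA_j\le C(1+y)\,\mathsf s(t).$$

For the lower bound, fix $y>0$. The function $g(y')=\mathbb E_{y'}[A_0;\,Y_1=0]$ is positive on $(0,\infty)$, and $g(0)=0$. By keeping only the one-jump term, we see that the law of $Y_j$ dominates $\delta e^{-bj}$ times Lebesgue measure on $(0,1)$. Here $\delta>0$ depends on $y$ but not on $j\ge1$.

The events $\{Y_j>0=Y_{j+1}\}$ are disjoint. By the Markov property,
$$\mathbb E\mathcal J_t^{1/\alpha}\ge\sum_{1\le j\le t-1}e^{-\lambda(t-j)}\,\mathbb Eg(Y_j)\ge\delta\Big(\int_0^1g\Big)\sum_{1\le j\le t-1}e^{-\lambda(t-j)-bj}.$$
For $t\ge2$, the last sum is comparable to $\mathsf s(t)$. For $t\le2$, the first term of (22) gives the lower bound. ∎

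## 7. Further consequences

**The other affine models of [BW].** The models in [BW, §§4.1–4.2] allow stable noise in $Y$, correlated Brownian noise, or a term $-\gamma Y_t\,dt$ in the second equation. They satisfy (G) and have no trap. So (2) and (3) hold for all of them when $a>0$. The exact locally uniform order of convergence is $e^{-\min(b,\lambda)t}$, except that it is $(1+t)e^{-bt}$ when $b=\lambda$ and $\gamma\ne0$.

**A degenerate model.** Keep $Y$ as in (1), with $a>0$, and let
$$dX_t=(\kappa-\lambda X_t-\gamma Y_t)\,dt+\varrho\,Y_t^{1/2}d\beta_t$$
with the same Brownian motion. The only noise direction is $(1,\varrho)$. If $\gamma\ne\varrho(b-\lambda)$, there is no trap, and (2) and (3) hold. If $\gamma=\varrho(b-\lambda)$, then (K) fails, and the process is not ergodic in total variation.

**The term $\sigma$ cannot be omitted.** Let $m=0$, $n=1$ and $\Sigma_0=0$, and let $\mu_0$ have finite mass $\varsigma$. The singular part of $P_t(h)$ is one atom of mass $e^{-\varsigma t}$, whose position moves with $h$. So $\omega(t)=e^{-\varsigma t}$, and the optimal exponent is $\min(\eta,\varsigma)$.

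**One type, without Grey's condition.** Let $m=1$, $n=0$ and $p\ge1$, and suppose $\pi$ is not a point mass. Keller-Ressel and Mijatović [KM] prove that $\pi$ is infinitely divisible with an absolutely continuous Lévy measure. Both factors in $\pi=\pi_t*(\pi Q_t)$ are infinitely divisible. So the Lévy measure of $\pi_t$ is absolutely continuous, and it is nonzero for large $t$. Then $\pi_t$ is not singular, and Lemma 5(c) and Theorem 2(a) give exponential ergodicity in weighted total variation. The regularity assumptions of [CM] are therefore not needed for exponential ergodicity in the subcritical case.
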